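\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
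\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}

\title{The Harris--Venkatesh conjecture on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harris--Venkatesh conjecture expresses derived Hecke operators in weight one through a Stark unit. R.~Zhang proved it for imaginary dihedral forms on modular curves. We prove it for these forms on every Shimura curve over $\Q$. More generally, for every weight-one eigenform, dihedral or exotic, we show that the Jacquet--Langlands correspondence multiplies the Harris--Venkatesh periods at all primes by one algebraic number, namely the ratio of Petersson products. The proof rests on the integrality of a meromorphic theta lifting and on a residue computation.
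\end{abstract}

\maketitle

\section*{Introduction}

An eigenform of weight one appears in both coherent cohomology groups of the Hodge bundle. Harris--Venkatesh \cite{hv} conjectured that a single unit governs all the derived Hecke operators between these two degrees. The same operators exist on compact Shimura curves. We show that the conjecture does not depend on the curve, and deduce it for imaginary dihedral forms on all Shimura curves over $\Q$.

Let $f=\sum a_nq^n$ be a cuspidal newform of weight $1$ and level $M$, with dual form $f^*=\sum\overline{a_n}q^n$ and Artin representation $\rho_f:\Gal(E/\Q)\to\mathrm{GL}_2(\Zb)$. Here $\Zb\subset\C$ is the ring of algebraic integers. Write $\Ad(\rho_f)$ for the trace-zero matrices and put
\[
 \cU_f:=\Hom_{\Zb[\Gal(E/\Q)]}\big(\Ad(\rho_f),\cO_E^\times\otimes\Zb\big).
\]
Let $v\nmid M$ be a place of $\Q$, possibly $v=\infty$, and let $\sigma$ be the Frobenius element of a place of $E$ above $v$. Evaluate $u\in\cU_f$ at $2\rho_f(\sigma)-\Tr\rho_f(\sigma)$, and then apply reduction, or $\log|\cdot|$, at that place. This gives regulators $\Reg_p(u)\in\F_p^\times\otimes\Zb$ and $\Reg_\infty(u)\in\C$.

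For $p\nmid 6M$, the covering $X_1(p)\to X_0(p)$ defines the Shimura class $\fS_p$. Through Serre duality it is a functional on cusp forms of weight $2$, with values in $\F_p^\times\otimes\Z[1/6]$. As in \cite{zhang2}, and with $d\mu$ the hyperbolic measure on the upper half-plane $\cH$, set
\[
 \|f\|_p^2:=\fS_p\big(\Tr^{Mp}_p(f(z)f^*(pz))\big),\qquad
 \|f\|_\infty^2:=\int_{\Gamma_0(M)\bs\cH}|f|^2\,\im z\,d\mu .
\]

\begin{conjecture}[Harris--Venkatesh]\label{conj:hv}
There are $u\in\cU_f$ and an integer $m\geq1$ such that $m\|f\|_p^2=\Reg_p(u)$ in $\F_p^\times\otimes\Zb[1/6M]$ for all primes $p\nmid6M$.
\end{conjecture}

This is the formulation of \cite[Conjecture~1.1]{dhrv}, with scalars extended to $\Zb$; taking a trace returns to a fixed coefficient field. Darmon--Harris--Rotger--Venkatesh \cite{dhrv} proved it for real and imaginary dihedral forms with restricted ramification. Lecouturier \cite{lec} obtained further dihedral cases up to sign. Zhang then removed all restrictions when $f$ is imaginary dihedral, that is, when $\rho_f$ is induced from an imaginary quadratic field.

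\begin{theorem}[{Zhang \cite[Theorem~4]{zhang1}, \cite[Theorem~1]{zhang2}}]\label{thm:zhang}
Conjecture~\ref{conj:hv} holds for imaginary dihedral $f$. One can choose $(u,m)$ so that also $m\|f\|^2_\infty=\Reg_\infty(u)$.
\end{theorem}

These proofs take a trace to $X_0(p)$ and use the Eisenstein ideal there. A compact Shimura curve has no such trace map. Moreover, the Shimura class is a torsion class, so the classical Jacquet--Langlands correspondence does not transfer it.

Let $B$ be an indefinite quaternion division algebra over $\Q$, with discriminant $D$, reduced norm $\nu$ and maximal order $\cO_B$. Fix a multiple $N$ of $6D$, and put
\[
 R:=\Zb[1/N],\qquad G_N:=(\cO_B/N)^\times,\qquad \Gamma:=\ker(\cO_B^1\to G_N),
\]
where the superscript $1$ means norm one. For $x=\sm abcd$, write $j(x,z)=cz+d$ and $(\psi|x)(z)=j(x,z)^{-1}\psi(xz)$. The curve $\Gamma\bs\cH$ and its Hodge bundle have models over $R$, recalled in Section~\ref{sec:curves}. The Shimura curve of full level $N$ is a union of copies of this curve. Its module of weight-one forms $S^B(R)$ consists of the families $\psi=(\psi_a)_{a\in G_N}$ of weight-one forms for $\Gamma$ over $R$ with $\psi_{\gamma a}|\gamma=\psi_a$ for all $\gamma\in\cO_B^1$. For $n$ prime to $N$, the Hecke operators are
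\[
 (T_n\psi)_a:=\sum_{\gamma\in\cO_B^1\bs\cO_B,\ \nu(\gamma)=n}\psi_{\gamma a}|\gamma .
\]

For a prime $p\nmid N$, choose $\gamma\in\cO_B$ of norm $p$. The congruence $\gamma\delta\equiv d(\delta)\gamma\pmod p$ defines a character $d:\Gamma\cap\gamma^{-1}\Gamma\gamma\to\F_p^\times$. It gives an \'etale covering, and hence a Shimura class $\fS_\gamma$. Choose also $\epsilon\in\cO_B$ of norm $-1$. For $\phi,\psi\in S^B(R)$, define
\begin{align*}
 \cP^B_p(\phi,\psi)&:=\sum_{a\in\cO_B^1\bs G_N}\fS_\gamma\big((\phi_{\gamma a}|\gamma)\,\psi_a\big)\ \in\ \F_p^\times\otimes R,\\
 \cP^B_\infty(\phi,\psi)&:=\sum_{a\in\cO_B^1\bs G_N}\int_{\Gamma\bs\cH}(\phi_{\epsilon a}|\epsilon)(\bar z)\,\psi_a(z)\,\im z\,d\mu\ \in\ \C .
\end{align*}
The elements of norm $p$ form one double coset $\cO_B^1\gamma\Gamma$, and likewise for norm $-1$, so the choices do not matter. The \emph{Harris--Venkatesh period} $\cP_p^B(\phi,\psi)$ is the Serre pairing of $\psi$ with the image of $\phi$ under the derived Hecke operator at $p$. The period $\cP^B_\infty$ is the Petersson product in bilinear form, and is nondegenerate.

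Assume that $M\mid N$. We say that $\psi$ has \emph{type $f^*$} if $T_n\psi=\overline{a_n}\psi$ for all $n$ prime to $N$. Our main result extends Theorem~\ref{thm:zhang} from $M_2(\Q)$ to every indefinite quaternion algebra over $\Q$.

\begin{theorem}\label{thm:main}
Let $f$ be imaginary dihedral, and let $\phi,\psi\in S^B(R)$ with $\psi$ of type $f^*$. There are $u\in\cU_f$ and an integer $m\geq1$ such that
\[
 m\,\cP^B_v(\phi,\psi)=\Reg_v(u)
\]
for every prime $v\nmid N$ and for $v=\infty$.
\end{theorem}

It follows from a comparison that holds for all projective images of $\rho_f$.

\begin{theorem}\label{thm:jl}
Let $f$ be any cuspidal newform of weight $1$, and let $\phi,\psi\in S^B(R)$ with $\psi$ of type $f^*$. Then $C:=\cP_\infty^B(\phi,\psi)/\|f\|_\infty^2$ is algebraic, and there is an integer $m\geq1$ with $mC\in\Zb$ such that
\[
 m\,\cP_p^B(\phi,\psi)=mC\,\|f\|_p^2\quad\text{in }\F_p^\times\otimes R
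\]
for every prime $p\nmid N$.
\end{theorem}

\begin{remark}
There is no hypothesis on ramification or on residual representations. By Jacquet--Langlands, nonzero forms of type $f^*$ exist at some level exactly when $\rho_f$ is irreducible at each prime dividing $D$. One can then take for $N$ a power of $6M$, so the primes in these theorems are those of Conjecture~\ref{conj:hv}. An example is $f=\eta(12z)^2$ with $D=6$.

We do not prove Conjecture~\ref{conj:hv} for exotic forms. For them, Theorem~\ref{thm:jl} shows that it is equivalent to its analogue on any one Shimura curve to which $f$ transfers. Theorem~\ref{thm:jl} also carries the real dihedral cases of \cite{dhrv} to Shimura curves.
\end{remark}

\section*{Ingredients of the main theorem}

Put $\Gamma':=\Gamma_0(N^2D)\cap\Gamma_1(N)\subset\SL_2(\Z)$. For $h,g\in S_1(\Gamma',R)$, define
\[
 \cP_p(h,g):=\fS_p\big(h(\tau)g(p\tau)\big),\qquad
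 \cP_\infty(h,g):=\int_{\Gamma'\bs\cH}h(\tau)g(-\bar\tau)\,\im\tau\,d\mu,
\]
where $\fS_p$ is pulled back to level $\Gamma'\cap\Gamma_0(p)$. We deduce Theorem~\ref{thm:jl} from an exact adjunction formula, in which no multiplier appears.

\begin{theorem}\label{thm:adj}
For $\psi\in S^B(R)$, the series $\Theta(\psi):=\sum_{(n,N)=1}q^n\,T_n\psi$ lies in $S_1(\Gamma',R)\otimes_RS^B(R)$. There is a linear map $\Phi:S_1(\Gamma',R)\to S^B(R)\otimes_RS^B(R)$ such that
\[
 \cP_v^B\big(\Phi(h),\psi\big)=-\cP_v\big(h,\Theta(\psi)\big)
\]
for all $h$ and $\psi$, for every prime $v\nmid N$ and for $v=\infty$. The periods are applied to the first tensor factors.
\end{theorem}

The map $\Phi$ is Shimizu's theta lifting \cite{shimizu}, and the case $v=\infty$ is the usual adjointness. The idea of moving the Shimura class across a theta lifting comes from \cite{dhrv}, where the other side is a module of supersingular points or of modular symbols. Our proof at finite places has two ingredients.

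\smallskip
\textbf{(A)} Borcherds' additive lifting \cite{bor} extends $\Phi$ to forms with poles at the cusps. Its values then have simple poles along Hecke correspondences. We prove that this extension preserves integrality at every prime $\ell\nmid N$. Since Shimura curves have no $q$-expansions, we pass to the Siegel threefold. This adapts the embedding trick of \cite[Section~8]{bor}, which Howard--Madapusi Pera \cite{hm} used for Borcherds products. For holomorphic forms of even weight, integrality of the Shimizu lifting was proved under additional hypotheses by Prasanna \cite{prasanna}, through CM values.

\smallskip
\textbf{(B)} Cup product with the Shimura class is the obstruction to deforming the nebentypus to first order; see \cite[Section~4]{hv}. If poles are allowed, the deformation exists and the period is a sum of residues. We lift a meromorphic deformation of $h$ to one of $\Phi(h)$, reduce it using \textbf{(A)}, and match the residues. The use of Serre duality is in the spirit of \cite{gkz}.

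\section*{Outline}

Part~I recalls integral models (Section~\ref{sec:curves}) and expresses the Shimura class through residues (Section~\ref{sec:res}). Part~II introduces the singular theta lifting (Section~\ref{sec:theta}) and proves its integrality (Section~\ref{sec:int}). Section~\ref{sec:adj} proves Theorem~\ref{thm:adj}, and Section~\ref{sec:end} proves Theorems~\ref{thm:jl} and~\ref{thm:main}. Theorem~\ref{thm:zhang} is used only in the final step.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\renewcommand{\thepart}{\Roman{part}}

\part{Harris--Venkatesh periods}

Integrality over $R$, and identities in $\F_p^\times\otimes R$, can be checked locally. We therefore fix a prime $\ell\nmid N$ and a maximal ideal $\lambda$ of $R$ above it, and put $W:=R_\lambda$. Each argument below involves finitely many objects, so it takes place over a discrete valuation ring in $W$.

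Consider a smooth $W$-scheme with irreducible fibres. A rational section of a line bundle on its complex fibre is \emph{integral} if it is defined over $\Qb$ and regular at the generic point of the special fibre. It is then regular outside the closure of its poles in characteristic zero.

\section{Shimura curves}\label{sec:curves}

We refer to \cite[Section~4]{dt} and \cite{buzzard} for the moduli theory. Fix $B\hookrightarrow M_2(\R)$ with $\cO_B\subset M_2(\Zb)$. To obtain one, choose a stable lattice over a real quadratic splitting field; it becomes free over the Hilbert class field. Then $\cO_B\otimes R=M_2(R)$.

To $z\in\cH$ attach the abelian surface $A_z:=\C^2/\cO_B\binom z1$, with coordinates $t_1,t_2$ on $\C^2$. It has a left action of $\cO_B$ and a principal polarization
\[
 \mathsf E(x,x')=D^{-1}\tr(\mu_0x\overline{x'})\qquad(x,x'\in\cO_B),
\]
for a suitable $\mu_0\in\cO_B$ with $\mu_0^2=-D$.

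A \emph{level} is a subgroup $\Gamma_*\subset\Gamma$ that contains a principal congruence subgroup of modulus prime to $\ell$. The moduli problem gives $\Gamma_*\bs\cH$ a smooth projective model $X(\Gamma_*)$ over $W$, with connected fibres. The transition maps are finite \'etale, and $X(\Gamma)$ is defined over $R$.

The idempotent $\sm1000$ cuts out a line bundle $\omega$ from the bundle $\omega_A$ of invariant differentials, and Morita equivalence gives $\det\omega_A=\omega^2$. We identify a form $\psi$ of weight one with the section $\psi(z)\,2\pi i\,dt_1$ of $\omega$. After scaling by a unit of $R$, the Kodaira--Spencer isomorphism $\omega^2\cong\Omega^1$ sends $\phi\otimes\psi$ to $2\pi i\,\phi\psi\,dz$. Indeed, $dt_1=z\alpha+\beta$ for an $R$-basis $\alpha,\beta$ of the corresponding summand of Betti cohomology, and the Betti and de Rham polarization pairings are perfect over $R$ and differ by $2\pi i$.

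Let $B_\pm$ be the sets of elements of positive and negative norm, and put $B_+^{(\ell)}:=B_+\cap(\cO_B\otimes\Z_{(\ell)})^\times$. For $x\in B_+$, multiplication by $j(x,z)$ is a quasi-isogeny $A_{xz}\to A_z$. Thus $\psi\mapsto\psi|x$ preserves forms defined over $\Qb$. If $x\in B_+^{(\ell)}$, this quasi-isogeny is prime to $\ell$. Then $x$ acts on the tower $\{X(\Gamma_*)\}$ and on $\omega$ over $W$, and preserves integrality.

\begin{lemma}\label{lem:generic}
Let $\eta$ be a geometric generic point of the special fibre of the tower.
\begin{enumerate}
\item[(a)] $\End(A_\eta)=\cO_B$.
\item[(b)] If $x,x'\in B_+^{(\ell)}$ and $x\eta$, $x'\eta$ have the same image in $X(\Gamma_*)$, then $x'\in\Q^\times\Gamma_*x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\neq\ell$ be a prime. The special fibres are connected, so the geometric monodromy on the Tate module $\cO_B\otimes\Z_r$ is the closure of $\Gamma$, acting on the right. An endomorphism commutes with an open subgroup of the monodromy, and hence acts by a left multiplication. Thus $\End(A_\eta)$ has rank $4$. As it contains the maximal order $\cO_B$, (a) follows.

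By (a), an $\cO_B$-linear isomorphism $A_{x\eta}\cong A_{x'\eta}$ is a rational multiple of the quasi-isogeny determined by $x$ and $x'$. This multiple is prime to $\ell$ and is defined over the whole tower. Its action on the Tate modules shows that it is everywhere an isomorphism respecting the level structure. Hence $x'z\in\Gamma_*xz$ for all $z\in\cH$, which gives (b).
\end{proof}

\section{The Shimura class and residues}\label{sec:res}

Let $p\nmid N$ be a prime with $\ell^k\,\Vert\,p-1$ and $k\geq1$. Fix a surjection $\log:\F_p^\times\to\Z/\ell^k$, and integer lifts of its values. Given $\gamma\in\cO_B$ of norm $p$, identify $\cO_B\otimes\Z_p$ with $\sM:=M_2(\Z_p)$ so that $\gamma\in\mathrm{GL}_2(\Z_p)\sm p001$.

Let $\Gamma_0\supset\Gamma_1$ be the subgroups of $\Gamma$ that are upper triangular, respectively upper unipotent, modulo $p$. Define $\Gamma_0'\supset\Gamma_1'$ inside $\Gamma'$ in the same way. Then $\Gamma_0=\Gamma\cap\gamma^{-1}\Gamma\gamma$, and $d$ is the lower right entry modulo $p$. By strong approximation, $\Gamma$ and $\Gamma'$ surject onto $\SL_2(\F_p)$. We obtain two \'etale coverings of projective curves over $W$,
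\[
 X(\Gamma_1)\to X(\Gamma_0),\qquad X(\Gamma_1')\to X(\Gamma_0'),
\]
with deck transformations $\langle d\rangle$ for $d\in\F_p^\times$. The second is unramified at the cusps, because the cusp stabilizers in $\Gamma_0'$ are unipotent.

\subsection{A residue formula}
Write $Y\to X$ for either covering modulo $\ell^k$, and $\fS$ for its Shimura class composed with $\log$. There is a rational function $L$ on $Y$ with $L|\langle d\rangle=L+\log d$. Its polar parts descend to $X$ and represent $\fS\in H^1(X,\cO)$. The opposite sign convention would negate both sides of Theorems~\ref{thm:jl} and~\ref{thm:adj} at $p$, so we may use this one.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(a)] Let $s,s'$ be forms of weight one on $X$, cuspidal in the modular case. Let $s^\flat$ be a rational section of $\omega$ on $Y$ with $s^\flat|\langle d\rangle=s^\flat+\log(d)s$. Then
\[
 \fS(ss')=\sum_{P\in X}\res_{\tilde P}(s^\flat s'),
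\]
where $\tilde P$ is any point of $Y$ above the closed point $P$.
\item[(b)] $\fS$ vanishes on differentials pulled back from $X(\Gamma)$ or $X(\Gamma')$ by the natural projection.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s^\flat=Ls$, part (a) is the formula for the Serre pairing. In general, $(s^\flat-Ls)s'$ descends to a rational differential on $X$, whose residues sum to zero.

For (b) we follow \cite[Section~4]{hv}. Away from the cusps, the pushforward of the \'etale class comes from the corestriction of $\log d$ to $\SL_2(\F_p)$. This group is perfect, so the pushforward vanishes there, and hence on the complete curve. Now apply the projection formula.
\end{proof}

\subsection{Exponents prime to $\ell$}
The next lemma is a special case of a theorem of Katz \cite{katz}. All cusp widths that occur are prime to $\ell$.

\begin{lemma}\label{lem:katz}
Let $g$ be a holomorphic form of weight one on a connected modular curve of level prime to $\ell$ in characteristic $\ell$. If all exponents in its expansion at some cusp are divisible by $\ell$, then $g=0$.
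\end{lemma}

\begin{proof}
Suppose that $g\neq0$, and let $\mathrm{Ha}$ be the Hasse invariant. The function $g^{\ell-1}/\mathrm{Ha}$ has zero differential, so it is an $\ell$-th power and has no simple pole. The zeros of $\mathrm{Ha}$ are simple, so $g$ vanishes at all of them. Then $g/\mathrm{Ha}$ is a nonzero holomorphic form of negative weight, which is impossible.
\end{proof}

\begin{lemma}\label{lem:G}
For $h\in S_1(\Gamma',W)$, there is a weakly holomorphic form $G$ of weight one for $\Gamma_1'$ over $W$ such that $\sum_dG|\langle d\rangle=h$, and such that all negative exponents of $G$, at all cusps, are prime to $\ell$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the module of principal parts of $\omega(-\mathrm{cusps})$ at the cusps of $X(\Gamma_1')$. Write $\Pi=\Pi'\oplus\Pi''$, where the exponents in $\Pi'$ are prime to $\ell$ and those in $\Pi''$ are divisible by $\ell$. By Serre duality, Lemma~\ref{lem:katz} and Nakayama's lemma, $\Pi'$ surjects onto $H^1(\omega(-\mathrm{cusps}))$. Hence every element of $\Pi''$ is the $\Pi''$-part of a weakly holomorphic form over $W$.

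The trace is surjective for a finite \'etale covering of affine curves, so there is a weakly holomorphic $G_0$ with trace $h$. Its $\Pi''$-part has trace zero. The cyclic group $\F_p^\times$ permutes the cusps freely, so $\Pi''$ is an induced module. That part therefore equals $P|\langle d_0\rangle-P$, with $d_0$ a generator and $P\in\Pi''$. Choose $G_1$ with $\Pi''$-part $P$, and take $G=G_0-G_1|\langle d_0\rangle+G_1$.
\end{proof}

\part{Theta liftings}

\section{Singular theta liftings}\label{sec:theta}

\subsection{The additive lifting}
Let $(V,Q)$ be a rational quadratic space of signature $(n,2)$ with $1\leq n\leq3$, and put $(x,x')=Q(x+x')-Q(x)-Q(x')$. Let $\cD(V)$ be a component of the cone of isotropic $Z\in V_\C$ with $(Z,\bar Z)<0$. Let $\cS(V)$ be the space of functions on $V$ that are supported on one lattice and periodic under another. It is the space of finite adelic Schwartz functions. With $e(s)=e^{2\pi is}$ and $y=\im\tau$, put
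\[
 \theta(\tau,Z,\varphi):=y^2\sum_{x\in V}\varphi(x)\frac{(x,\bar Z)}{|(Z,\bar Z)|}\,e(Q(x)\tau)\,e^{-4\pi y\,r(x,Z)},
 \qquad r(x,Z):=\frac{|(x,Z)|^2}{|(Z,\bar Z)|}.
\]
We write the Weil representation of the metaplectic cover of $\SL_2(\Z)$ as a right action, so that $\theta(\varphi)|_{n/2-2}\,\sigma=\theta(\varphi|\sigma)$; see \cite[Theorem~4.1]{bor}. The element $\sm1101$ multiplies $\varphi$ by $e(Q(x))$. The element $\sm0{-1}10$ acts by the self-dual Fourier transform times a root of unity, which is $1$ if $n=2$.

An \emph{input form} is a finite sum $F=\sum F_i\otimes\varphi_i$ that is invariant under the diagonal action, where the $F_i$ are weakly holomorphic forms of weight $2-n/2$ and $\varphi_i\in\cS(V)$. Write $F(\tau)(x)=\sum_mc_F(m,x)q^m$. Invariance under the centre gives $c_F(m,-x)=-c_F(m,x)$, so
\begin{equation}\label{eq:odd}
 c_F(m,0)=0\quad\text{for all }m.
\end{equation}
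With $\mathcal F_T$ the standard fundamental domain truncated at height $T$, define
\[
 \Phi(F)(Z):=-2i\lim_{T\to\infty}\int_{\mathcal F_T}\theta(\tau,Z,F(\tau))\,d\mu .
\]
This is homogeneous of degree $-1$ in $Z$. The region $y\geq1$ contributes the sum, over $x$ with $(x,Z)\neq0$, of the terms $c_F(-Q(x),x)\,e^{-4\pi r(x,Z)}/(2\pi i\,(x,Z))$. Hence $\Phi(F)$ is continuous away from the divisors $x^\perp$ with $c_F(-Q(x),x)\neq0$. Near any point $Z_0$, it differs by a bounded function from
\begin{equation}\label{eq:polar}
 \frac1{2\pi i}\sum_{x\neq0,\ (x,Z_0)=0}\frac{c_F(-Q(x),x)}{(x,Z)}.
\end{equation}

\begin{theorem}[{Borcherds \cite[Theorem~14.3]{bor}, with $m^+=1$}]\label{thm:bor}
Let $n=3$. Then $\Phi(F)$ is meromorphic. Let $\Lambda$ be an even lattice such that $F$ takes values in functions on $\Lambda^\vee/\Lambda$. Let $x_\infty\in\Lambda$ be primitive and isotropic, and use the tube domain $(Z,x_\infty)=1$. For $\im Z$ large in a Weyl chamber, there is a convergent Fourier expansion
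\[
 \Phi(F)(Z)=c_0+\sum_Ta(T)\,e((T,Z)),
\]
in which each $T$ pairs positively with the chamber. Each $a(T)$ is a finite linear combination of the $c_F(m,x)$, with coefficients in the ring generated by $1/2$ and the roots of unity.
\end{theorem}

The normalizations are matched by comparing \eqref{eq:polar} with the poles of the geometric series in Borcherds' formula, using $\frac1{2\pi i}\sum_{b\in\Z}(s+b)^{-1}=-\frac12-\sum_{m\geq1}e(ms)$. We will need no information about $c_0$.

\subsection{Restriction and extension}
Each of our spaces $V$ will come with a self-dual $\Z_{(\ell)}$-lattice. We call $\varphi\in\cS(V)$ \emph{integral} if it takes values in $W$, and if it is supported on one lattice and periodic under another, both of which span this $\Z_{(\ell)}$-lattice. The Weil representation preserves integrality, since it involves only roots of unity and square roots of $\ell$-adic units. An input form is \emph{integral} if all its coefficients are.

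Let $K$ be positive definite, and let $F$ be an input form for $V\oplus K$. Then
\[
 F^K(x):=\sum_{\kappa\in K}F(x+\kappa)\,q^{Q(\kappa)}
\]
is an input form for $V$, and it is integral if $F$ is. For $Z\in\cD(V)$ the two theta integrands are equal, so
\begin{equation}\label{eq:restrict}
 \Phi(F)|_{\cD(V)}=\Phi(F^K).
\end{equation}
We use this only when $c_F(-Q(\kappa),\kappa)=0$ for all $\kappa\in K$, so that no singular divisor contains $\cD(V)$. See \cite{ma} for the analogous formula for Borcherds products.

\begin{lemma}\label{lem:extend}
For every input form $F$ for $V$, there is an input form $F^\sharp$ for $V\oplus K$ with $(F^\sharp)^K=F$, all of whose coefficients vanish on $K$. If $F$ is integral, one can take $F^\sharp$ integral.
\end{lemma}

\begin{proof}
Diagonalizing $K$ over $\Z_{(\ell)}$, first suppose that $K=\Q$ and $Q(\kappa)=a\kappa^2$, with $a$ a positive integer prime to $\ell$. The weak Jacobi form $\phi_{0,1}$ of weight $0$ and index $1$ has integer coefficients, and $\phi_{0,1}(\tau,0)=12$; see \cite[Section~9]{ez}. Let $\sum_{b\bmod2a}H_b\vartheta_{a,b}$ be the theta decomposition of $(\phi_{0,1}/12)^a$. Then $H:=\sum_bH_b\otimes\one_{b/2a+\Z}$ is invariant of weight $-1/2$, it is integral, and $\sum_\kappa H(\kappa)q^{Q(\kappa)}=1$.

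For general $K$, let $H$ be the tensor product of these forms. Put $F^\sharp:=F\otimes H$. Its coefficients vanish on $K$ by \eqref{eq:odd}.
\end{proof}

In particular, \eqref{eq:restrict} shows that $\Phi(F)$ is meromorphic for $n=1,2$ as well.

\subsection{The quaternionic case}
Take $V=(B,\nu)$ with the lattice $\cO_B\otimes\Z_{(\ell)}$. Regard $\Phi(F)$ as a function on $\cH^2$ by means of
\[
 Z(z,w):=\sm z{-zw}1{-w}.
\]
Then $(x,Z(z,w))=j(x,w)(z-xw)$ and $|(Z,\bar Z)|=4\im z\im w$. Moreover, $\alpha Z(z,w)\bar\beta=j(\alpha,z)j(\beta,w)Z(\alpha z,\beta w)$. For $\alpha,\beta\in B_+$ of equal norm, this gives
\begin{equation}\label{eq:equiv}
 \Phi\big(F(\alpha\,\cdot\,\beta^{-1})\big)=\nu(\alpha)\,\Phi(F)|_z\alpha|_w\beta .
\end{equation}
So, for integral $F$, the lifting $\Phi(F)$ is a rational section of $\omega\boxtimes\omega$ on $X(\Gamma_*)^2_\C$ for some level $\Gamma_*$.

Suppose that a congruence subgroup $\Gamma''\subset\Gamma'$ fixes $\varphi$, and that $G$ is weakly holomorphic of weight one for $\Gamma''$. We write $\Phi_{\Gamma''}(G,\varphi)$ for the lifting of
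\[
 \frac12\sum_{\sigma\in\Gamma''\bs\SL_2(\Z)}G|\sigma\otimes\varphi|\sigma .
\]
If $G$ is a cusp form, this lifting is holomorphic and equals $-2i\int_{\Gamma''\bs\cH}G\,\theta(\varphi)\,d\mu$.

Finally, let $\Lambda\subset\cO_B$ be a lattice whose level divides $n_0$, and let $x\in\cO_B$. The discriminant of $\Lambda$ is a square, so the classical transformation law \cite[Section~1]{shintani} reads
\begin{equation}\label{eq:coset}
 \one_{x+\Lambda}\big|\sm abcd=\one_{ax+\Lambda}\qquad\text{for }\sm abcd\in\Gamma_0(n_0).
\end{equation}
In particular, $\varphi_c:=\one_{c+N\cO_B}$ is fixed by $\Gamma'$ for every $c\in G_N$.

\section{Integrality of the lifting}\label{sec:int}

\subsection{The Siegel threefold}
The Pfaffian, normalized by $\Pf(\mathsf E)=1$, is a unimodular quadratic form on the lattice of alternating forms on $\cO_B$. Let $V^\sharp$ be the rational orthogonal complement of $\mathsf E$, with $Q=-\Pf/D$. It has signature $(3,2)$, and its $\Z_{(\ell)}$-valued forms are a self-dual lattice.

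The cone $\cD(V^\sharp)$ consists of the nonzero holomorphic $2$-forms on $B_\R/\cO_B$, for all complex structures polarized by $\mathsf E$. Using $\mathsf E$, we also view $V^\sharp$ as the space of self-adjoint $\Q$-linear endomorphisms of $B$ of trace zero. Then $(x,Z)=0$ means that $x$ is a quasi-endomorphism of the corresponding abelian surface.

Let $F$ be an integral input form for $V^\sharp$. Then $(2\pi i)^2\Phi(F)(Z)\,Z$ is a meromorphic section of $\det\omega_A$ on a connected Siegel threefold $\mathcal A$ of full level prime to $\ell$. We use the following facts from \cite[Chapters~IV and~V]{fc}. The scheme $\mathcal A$ is smooth over $W$ with irreducible fibres, and its complex modular forms are spanned by those over $W$. A form is defined over $W$, or vanishes modulo $\lambda$, exactly when its $q$-expansion has that property.

On $\C^2/(\Z^2+\Omega\Z^2)$, the form $dt_1\wedge dt_2$ has period $1$ on $\Z^2$. Thus the trivialization used for $q$-expansions agrees with that of Theorem~\ref{thm:bor} up to an $\ell$-adic unit.

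\begin{lemma}\label{lem:siegel}
This section of $\det\omega_A$ is integral.
\end{lemma}

\begin{proof}
The boundary of the Satake compactification has codimension two. So $\Phi(F)=P_1/P_2$ for holomorphic Siegel forms whose weights differ by $1$. Theorem~\ref{thm:bor} gives
\[
 P_1=\Big(c_0+\sum_Ta(T)q^T\Big)P_2,\qquad a(T)\in W.
\]
Each coefficient of this product is a finite sum. Indeed, the exponents $T$ pair positively with a fixed positive definite matrix, and those of $P_2$ are semidefinite.

For $\iota\in\Aut(\C/\Qb)$ we get $P_1^\iota P_2-P_1P_2^\iota=(c_0^\iota-c_0)P_2P_2^\iota$. The two sides have different weights, so both vanish. Hence $c_0$ and $\Phi(F)$ are defined over $\Qb$. We may now take $P_2$ over $W$ and nonzero modulo $\lambda$. If $c_0\in W$, then $P_1$ is defined over $W$, and we are done.

Otherwise $P_1/c_0$ is defined over $W$ and has the same $q$-expansion as $P_2$ modulo $\lambda$. Their quotient reduces to a rational section $s$ of $\det\omega_A$ with $s^{\ell-1}=\mathrm{Ha}$. By normality, $s$ is regular. Restrict it to the modular curve of products $E_1\times E_2$, with $E_2$ fixed and ordinary. There $\mathrm{Ha}$ has simple zeros, which is a contradiction.
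\end{proof}

\subsection{Descent to Shimura curves}
Let $B^0\subset B$ be the subspace of trace zero. It contains $Z(z,z)$ after complexification, so input forms for $B^0$ lift to rational sections of $\omega^2$ on a Shimura curve.

\begin{lemma}\label{lem:ternary}
If $F$ is an integral input form for $B^0$, then $\Phi(F)$ is integral.
\end{lemma}

\begin{proof}
Send $b\in B^0$ to the alternating form $\tr(xb\overline{x'})$. This sends $Z(z,z)$ to
\[
 \det\big(x\tbinom z1,x'\tbinom z1\big),
\]
which is the form $dt_1\wedge dt_2$ on $A_z$. The image of $b$ has determinant $D^2\nu(b)^2$. The Pfaffian is positive on real parts of holomorphic $2$-forms, so it equals $-D\nu(b)$. Right multiplication by $B^1$ preserves the Pfaffian and acts on $B^0$ by conjugation. Hence the image of $B^0$ is orthogonal to every right-invariant form, and in particular to $\mathsf E$.

We obtain an orthogonal decomposition $V^\sharp=B^0\oplus K$, compatible with the self-dual $\Z_{(\ell)}$-lattices. The space $K$ is positive definite, and it contains every element of $V^\sharp$ that acts as a left multiplication.

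Choose $F^\sharp$ by Lemma~\ref{lem:extend}. By \eqref{eq:restrict}, $\Phi(F)$ is the pullback of $\Phi(F^\sharp)$ under the morphism $X(\Gamma_*)\to\mathcal A$ that forgets the action of $\cO_B$. By Lemma~\ref{lem:siegel}, it suffices to show that the image of $\eta$ does not lie in the closure of a polar divisor of $\Phi(F^\sharp)$.

Suppose that it lies in the closure of $x^\perp$, where $c_{F^\sharp}(-Q(x),x)\neq0$. The quasi-endomorphism $x$ then specializes to a self-adjoint element $x_0\in\End(A_\eta)\otimes\Z_{(\ell)}$ of trace zero. By Lemma~\ref{lem:generic}(a), $x_0$ is a left multiplication, so $x_0\in K$. Specialization preserves $Q$ and the action on the level structure. If the prime-to-$\ell$ level of $\mathcal A$ was chosen sufficiently divisible, then $x_0$ and $x$ are congruent modulo the period lattice of $F^\sharp$. Thus $c_{F^\sharp}(-Q(x_0),x_0)\neq0$, contrary to Lemma~\ref{lem:extend}.
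\end{proof}

\begin{proposition}\label{prop:int}
If $F$ is an integral input form for $B$, then $\Phi(F)$ is an integral section of $\omega\boxtimes\omega$.
\end{proposition}

\begin{proof}
For $\delta\in B^1\cap B_+^{(\ell)}$, consider the curve $w\mapsto(\delta w,w)$ in $X(\Gamma_*)^2$. These $\delta$ lie in infinitely many cosets of $\Gamma_*$. Each curve is finite over the second factor, so Lemma~\ref{lem:generic}(b) shows that the curves have infinitely many distinct reductions.

The vectors $x\in B_+$ with $c_F(-\nu(x),x)\neq0$ form finitely many $\Gamma_*$-orbits. Discard the finitely many curves for which $\Q\delta$ contains such a vector. For the other curves, apply \eqref{eq:equiv}, and then \eqref{eq:restrict} with $B=B^0\oplus\Q$. The restriction of $\Phi(F)$ to the curve is thereby identified with the lifting of $F(\delta\,\cdot\,)^\Q$. This is integral by Lemma~\ref{lem:ternary}.

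It follows that $\Phi(F)$ agrees with each of its $\Aut(\C/\Qb)$-conjugates on infinitely many curves, so it is defined over $\Qb$. If it had a pole along the special fibre, then $\pi\Phi(F)$ would be integral with nonzero reduction for some $\pi\in\lambda W$. But this reduction would vanish on infinitely many curves.
\end{proof}

\section{Proof of Theorem~\ref{thm:adj}}\label{sec:adj}

Let $\psi$ be a holomorphic form of weight one and level $\Gamma_*$, and let $\varphi\in\cS(B)$ be invariant under left multiplication by $\Gamma_*$. Put
\[
 \Theta_{\Gamma_*}(\psi,\varphi)(\tau,w):=\sum_{x\in\Gamma_*\bs B_+}\varphi(x)\,(\psi|x)(w)\,q^{\nu(x)}.
\]
We omit the subscripts from $\Theta_\Gamma$ and $\Phi_{\Gamma'}$.

\subsection{The archimedean place}

\begin{lemma}\label{lem:arch}
The series $\Theta_{\Gamma_*}(\psi,\varphi)$ is a cusp form of weight one in $\tau$, and $\Theta_{\Gamma_*}(\psi,\varphi)|\sigma=\Theta_{\Gamma_*}(\psi,\varphi|\sigma)$ for $\sigma\in\SL_2(\Z)$. It is integral if $\psi$ and $\varphi$ are. If $\Gamma_*=\Gamma$ and $h\in S_1(\Gamma',\C)$, then
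\begin{equation}\label{eq:arch}
 \int_{\Gamma\bs\cH}\big(\Phi(h,\varphi_{\epsilon c})|_z\epsilon\big)(\bar z,w)\,\psi(z)\,\im z\,d\mu=-\cP_\infty\big(h,\Theta(\psi,\varphi_c)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi^\epsilon:=\varphi(\epsilon^{-1}\,\cdot\,)$ and $\psi^-:=\psi|\epsilon^{-1}$, which is holomorphic on the lower half-plane. We claim that
\begin{equation}\label{eq:unfold}
 \int_{\epsilon\Gamma_*\epsilon^{-1}\bs\cH}\theta(\tau,Z(z,w),\varphi^\epsilon)\,\psi^-(\bar z)\,\im z\,d\mu=\frac y{2i}\,\Theta_{\Gamma_*}(\psi,\varphi)(-\bar\tau,w).
\end{equation}
Unfold the left side. With $r=r(x,Z(z,w))$, the orbit of $x\neq0$ contributes $y^2\varphi^\epsilon(x)e(\nu(x)\tau)j(x,w)^{-1}I_x$, where
\[
 I_x:=\int_\cH re^{-4\pi yr}\,\frac{\psi^-(\bar z)\im z}{z-xw}\,d\mu .
\]
Let $s$ be whichever of $xw$ and $\overline{xw}$ lies in $\cH$. Put $\zeta=(z-s)/(z-\bar s)$ and $t=(1-|\zeta|^2)^{-1}$. Then $r$ depends only on $t$, the measure $d\mu$ pushes forward to $4\pi\,dt$, and
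\begin{equation}\label{eq:mean}
 \frac{\psi^-(\bar z)\im z}{z-\bar s}=\frac{(\bar z-s)\psi^-(\bar z)}{4t\im s}.
\end{equation}
The numerator on the right is antiholomorphic in $\zeta$. If $\nu(x)>0$, the fraction in $I_x$ is $\zeta^{-1}$ times \eqref{eq:mean}. It has mean zero on circles, so $I_x=0$. If $\nu(x)=-n<0$, then $r=nt$, and the mean value property gives
\[
 I_x=\frac{n\,\psi^-(\bar s)}{2i}\int_1^\infty4\pi e^{-4\pi ynt}\,dt=\frac{e^{-4\pi yn}}{2iy}\,\psi^-(xw).
\]
Since $e(-n\tau)e^{-4\pi yn}=e(-n\bar\tau)$, this proves \eqref{eq:unfold}.

For $\sigma=\sm abcd$, put $\sigma^*=\sm a{-b}{-c}d$. As $\epsilon$ negates the quadratic form, one checks on generators that $\varphi^\epsilon|\sigma^*=(\varphi|\sigma)^\epsilon$. The transformation law of $\Theta$ now follows from that of $\theta$ and \eqref{eq:unfold}. It shows that all exponents at all cusps are positive.

Suppose that $\psi$ and $\varphi$ are integral. All coefficients of $\Theta$ are then defined over $\Qb$. Those with exponent prime to $\ell$ are integral, because they involve only $x\in B_+^{(\ell)}$. If $\Theta$ were not integral, the reduction of a primitive multiple would contradict Lemma~\ref{lem:katz}.

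Finally, the substitution $z\mapsto\epsilon^{-1}\bar z$ turns the left side of \eqref{eq:arch} into
\[
 \int_{\Gamma\bs\cH}\Phi(h,\varphi_c^\epsilon)(z,w)\,\psi^-(\bar z)\,\im z\,d\mu .
\]
Insert the integral defining $\Phi$ and apply \eqref{eq:unfold}. The constant is $(-2i)/(2i)=-1$.
\end{proof}

\subsection{The finite places}
We keep the notation of Section~\ref{sec:res}.

\begin{proposition}\label{prop:finite}
Let $h\in S_1(\Gamma',W)$, $\psi\in H^0(X(\Gamma),\omega)$ and $c\in G_N$. Then, as forms in $w$ modulo $\ell^k$,
\begin{equation}\label{eq:finite}
 \fS\Big(\big(\Phi(h,\varphi_{\gamma c})|_z\gamma\big)\,\psi\Big)=-\fS\big(h(\tau)\,\Theta(\psi,\varphi_c)(p\tau)\big).
\end{equation}
\end{proposition}

\begin{proof}
For a Schwartz function $\xi$ on $M_2(\Q_p)$, let $[\xi]\in\cS(B)$ be obtained from $\varphi_c$ by replacing its factor $\one_\sM$ at $p$ with $\xi$. For $u\in\F_p^\times$, let $\xi_u$ be the characteristic function of the matrices in $\sM$ whose first column is $\binom u0$ modulo $p$. Put
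\[
 \xi_*:=\sum_u\xi_u=\one_{\sM\cap\gamma^{-1}\sM\gamma}-\one_{\sM\gamma}.
\]
The lattice $\sM\gamma$ has level $p$. By \eqref{eq:coset} and by inspection, respectively,
\begin{equation}\label{eq:xi}
 [\xi_u]|\sigma=[\xi_{u/d(\sigma)}]\quad(\sigma\in\Gamma_0'),\qquad
 [\xi_u](\delta\,\cdot\,)=[\xi_{u\,d(\delta)}]\quad(\delta\in\Gamma_0).
\end{equation}

\emph{Step 1: deformations.} Take $G$ from Lemma~\ref{lem:G}, and define
\[
 h^\flat:=-\sum_d\log(d)\,G|\langle d\rangle,\qquad
 \Phi_u:=\Phi_{\Gamma_1'}(G,[\xi_u]),\qquad
 \Phi^\flat:=-\sum_u\log(u)\,\Phi_u .
\]
Each $\Phi_u$ is integral by Proposition~\ref{prop:int}. Their sum is the holomorphic form $\Phi_*:=\Phi_{\Gamma_0'}(h,[\xi_*])$. By \eqref{eq:equiv} and \eqref{eq:xi}, $\Phi_u|_z\langle d\rangle=\Phi_{ud}$. Therefore
\begin{equation}\label{eq:deform}
 h^\flat|\langle d\rangle\equiv h^\flat+\log(d)\,h,\qquad
 \Phi^\flat|_z\langle d\rangle\equiv\Phi^\flat+\log(d)\,\Phi_*\pmod{\ell^k}.
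\end{equation}

Let $\sigma$ run over representatives of $\Gamma_0'\bs\SL_2(\Z)$. The input form of $\Phi^\flat$ is
\begin{align*}
 F^\flat&=-\frac12\sum_{\sigma,d,u}\log(u)\,G|\langle d\rangle|\sigma\otimes[\xi_{u/d}]|\sigma\\
 &\equiv\frac12\sum_\sigma\Big(h^\flat|\sigma\otimes[\xi_*]|\sigma-\sum_u\log(u)\,h|\sigma\otimes[\xi_u]|\sigma\Big)\pmod{\ell^k}.
\end{align*}
The form $h$ has no poles. So for $x\in B_+$, the coefficient $b(x):=c_{F^\flat}(-\nu(x),x)$ satisfies
\begin{equation}\label{eq:mult}
 b(x)\equiv\frac12\sum_\sigma c_{h^\flat|\sigma}(-\nu(x))\,\big([\xi_*]|\sigma\big)(x)\pmod{\ell^k},
\end{equation}
where $c_g(m)$ is the coefficient of $q^m$ in $g$. By the choice of $G$, both sides are supported on finitely many classes in $\Gamma_0\bs B_+^{(\ell)}$.

\emph{Step 2: residues.} Put $\Theta_*:=\Theta_{\Gamma_0}(\psi,[\xi_*])$. This is an integral cusp form for $\Gamma_0'$ by Lemma~\ref{lem:arch}. We claim that
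\begin{equation}\label{eq:iwahori}
 \fS(\Phi_*\psi)=\fS(h\,\Theta_*).
\end{equation}
Both sides are forms in $w$ modulo $\ell^k$. Choose a level for $w$ so deep that each $x$ in the supports above defines a morphism $w\mapsto xw$ to $X(\Gamma_1)$. It suffices to compare the two sides at $W$-points $w$ outside finitely many residue discs. By Lemma~\ref{lem:generic}(b), we may assume that the distinct sections among the $xw$ are disjoint.

Then $\Phi^\flat(\cdot,w)$ is regular on $X(\Gamma_1)$ apart from simple poles along these sections. By \eqref{eq:polar}, the vector $x$ contributes $b(x)(\psi|x)(w)$ to the residue of $2\pi i\,\Phi^\flat\psi\,dz$ at $xw$. The values $(\psi|x)(w)$ are integral, since $x\in B_+^{(\ell)}$. Lemma~\ref{lem:res}(a), with \eqref{eq:deform} and \eqref{eq:mult}, gives
\begin{align*}
 \fS(\Phi_*\psi)&=\sum_{x\in\Gamma_0\bs B_+}b(x)\,(\psi|x)(w)\\
 &=\frac12\sum_\sigma\mathrm{CT}\Big(h^\flat|\sigma\cdot\Theta_{\Gamma_0}\big(\psi,[\xi_*]|\sigma\big)\Big)
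 =\frac12\sum_\sigma\mathrm{CT}\big((h^\flat\Theta_*)|\sigma\big),
\end{align*}
where $\mathrm{CT}$ is the constant term. A cusp of $\Gamma_0'$ of width $n$ accounts for $2n$ of the cosets $\sigma$. The last expression is therefore the sum of the residues of $2\pi i\,h^\flat\Theta_*\,d\tau$ over the cusps of $X(\Gamma_0')$. By Lemma~\ref{lem:res}(a) and \eqref{eq:deform}, this sum is $\fS(h\Theta_*)$. This proves \eqref{eq:iwahori}.

\emph{Step 3: removing the level at $p$.} The group $\Gamma$ acts transitively on the lines in $\F_p^2$, so $\sum_{\delta\in\Gamma_0\bs\Gamma}\xi_*(\delta\,\cdot\,)=\one_\sM-\one_{\sM\gamma}$. The term $\one_\sM$ gives a form for $\Gamma'$, so Lemma~\ref{lem:res}(b) yields
\begin{equation}\label{eq:right}
 \fS(h\Theta_*)=-\fS\big(h\,\Theta(\psi,[\one_{\sM\gamma}])\big).
\end{equation}

On the other side, $\Phi_*=\Phi(h,\sum_\sigma[\xi_*]|\sigma)$, where now $\sigma\in\Gamma_0'\bs\Gamma'$. This sum changes only the factor at $p$. There we use the representatives $1$ and $\sm0{-1}10\sm1b01$ for $b$ modulo $p$. The Eichler order $J=\sM\cap\gamma^{-1}\sM\gamma$ has volume $1/p$, and the vectors of integral norm in its dual form the set $\sM\cup\gamma^{-1}\sM\gamma$. Hence
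\[
 \sum_\sigma\one_J|\sigma=\one_J+\one_{\sM\cup\gamma^{-1}\sM\gamma}=\one_\sM+\one_{\gamma^{-1}\sM\gamma}.
\]
The functions $\one_\sM$ and $\sum_\sigma\one_{\sM\gamma}|\sigma$ are left invariant under $\SL_2(\Z_p)$. Their liftings are integral and have level $\Gamma$ in $z$. So Lemma~\ref{lem:res}(b) yields
\begin{equation}\label{eq:left}
 \fS(\Phi_*\psi)=\fS\big(\Phi(h,[\one_{\gamma^{-1}\sM\gamma}])\,\psi\big).
\end{equation}

Finally, $[\one_{\gamma^{-1}\sM\gamma}](x)=\varphi_{\gamma c\gamma^{-1}}(\gamma x\gamma^{-1})$ and $[\one_{\sM\gamma}](x)=\varphi_{c\gamma^{-1}}(x\gamma^{-1})$. By \eqref{eq:equiv} and the definition of $\Theta$,
\begin{align*}
 \Phi(h,[\one_{\gamma^{-1}\sM\gamma}])&=p\,\Phi(h,\varphi_{\gamma c\gamma^{-1}})|_z\gamma|_w\gamma,\\
 \Theta(\psi,[\one_{\sM\gamma}])(\tau)&=\Theta(\psi,\varphi_{c\gamma^{-1}})(p\tau)|_w\gamma .
\end{align*}
Combine these with \eqref{eq:iwahori}, \eqref{eq:right} and \eqref{eq:left}. Apply $|_w\gamma^{-1}$, use $p\equiv1\pmod{\ell^k}$, and replace $c$ by $c\gamma$. The result is \eqref{eq:finite}.
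\end{proof}

\subsection{Summing over components}
For $h\in S_1(\Gamma',R)$ and $a,b\in G_N$, define
\[
 \Phi(h)_{a,b}:=\Phi(h,\varphi_{ab^{-1}}).
\]
By \eqref{eq:equiv}, and by Proposition~\ref{prop:int} for every $\lambda$, this family lies in $S^B(R)\otimes_RS^B(R)$.

Let $a$ run over representatives of $\cO_B^1\bs G_N$, and fix $b$. Each class in $\cO_B^1\bs\cO_B$ of positive norm prime to $N$ contains exactly one class $\Gamma x$ such that $xb$ is one of these representatives. So for $\psi\in S^B(R)$,
\[
 \sum_a\Theta(\psi_a,\varphi_{ab^{-1}})=\sum_{(n,N)=1}(T_n\psi)_b\,q^n=\Theta(\psi)_b .
\]
By Lemma~\ref{lem:arch}, $\Theta(\psi)\in S_1(\Gamma',R)\otimes_RS^B(R)$. Now apply \eqref{eq:arch} and \eqref{eq:finite} to $\psi_a$ with $c=ab^{-1}$, and sum over $a$. This gives the formula of Theorem~\ref{thm:adj} at $\infty$, and at $p$ after localization at each $\lambda$ containing $p-1$. At the other $\lambda$, the module $\F_p^\times\otimes W$ is zero. \qed

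\section{Proofs of Theorems~\ref{thm:jl} and~\ref{thm:main}}\label{sec:end}

To treat all places together, consider the $\Qb$-vector space
\[
 \mathbb V:=\Big(\C\times\prod_{p\nmid N}(\F_p^\times\otimes R)\Big)\otimes_\Z\Q .
\]
Two families are equal in $\mathbb V$ exactly when one positive integer kills their difference at all places. The families $\cP=(\cP_v)_v$ and $\cP^B=(\cP^B_v)_v$ extend to $\Qb$-bilinear maps with values in $\mathbb V$. Put $\|f\|^2:=(\|f\|_v^2)_v\in\mathbb V$. For $g\in S_1(\Gamma',\Qb)$, let $g^{[N]}$ be the part of its $q$-expansion with exponents prime to $N$.

\begin{lemma}\label{lem:deplete}
$\cP(f,f^{*[N]})=C_0\|f\|^2$ for some $C_0\in\Qb^\times$.
\end{lemma}

\begin{proof}
The translations $t_b=\sm1{b/N}01$ normalize $\Gamma'$ and $\Gamma'\cap\Gamma_0(p)$, and preserve the character $d$. They act on the integral models, since $N$ is invertible. Hence
\[
 \cP_p(h|t_b,g|t_{pb})=\cP_p(h,g),\qquad \cP_\infty(h|t_b,g|t_{-b})=\cP_\infty(h,g).
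\]
We have $g^{[N]}=N^{-1}\sum_{b\bmod N}r_N(b)\,g|t_b$, where the Ramanujan sum $r_N(b)$ is unchanged when $b$ is multiplied by a unit. Therefore $\cP(h,g^{[N]})=\cP(h^{[N]},g)$.

The trace of $f^{[N]}$ from $\Gamma'$ to $\Gamma_1(M)$ has the Hecke eigenvalues of $f$ away from $N$. By newform theory, it equals $C_1f$ with $C_1\in\Qb$. The projection formula gives
\[
 \cP(f,f^{*[N]})=\cP(f^{[N]},f^*)=C_1\,[\Gamma_0(M):\pm\Gamma_1(M)]\,\|f\|^2 .
\]
The component of the left side at $\infty$ equals $\cP_\infty(f^{[N]},f^{*[N]})$, the Petersson norm of $f^{[N]}\neq0$. So $C_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jl}]
We may assume that $\psi\neq0$. The $T_n$ are commuting normal operators, so $\psi$ extends to an eigenbasis $\psi_1=\psi,\dots,\psi_s$ of $S^B(R)\otimes\Q$. Then $\Theta(\psi_j)=g_j\otimes\psi_j$, where $g_j=q+\cdots$ lies in $S_1(\Gamma',\Qb)$ and $g_1=f^{*[N]}$.

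For $h\in S_1(\Gamma',\Qb)$, write $\Phi(h)=\sum_i\phi_i(h)\otimes\psi_i$. The module $S^B(R)$ is finite projective, so tensoring with it commutes with the product defining $\mathbb V$. Theorem~\ref{thm:adj} therefore gives
\begin{equation}\label{eq:dual}
 \cP^B\big(\phi_i(h),\psi_j\big)=-\delta_{ij}\,\cP(h,g_j)\qquad\text{in }\mathbb V.
\end{equation}

Choose $h_0$ outside finitely many proper subspaces, so that $\cP_\infty(h_0,g_j)\neq0$ for all $j$. By the component of \eqref{eq:dual} at $\infty$, the $\phi_i(h_0)$ form a basis of $S^B(R)\otimes\Q$. By \eqref{eq:dual} with $j=1$, the image of $\cP^B(\,\cdot\,,\psi)$ is then a $\Qb$-line in $\mathbb V$. Taking $h=f$ in \eqref{eq:dual} and using Lemma~\ref{lem:deplete}, we see that this line contains the nonzero vector $\|f\|^2$.

Thus $\cP^B(\phi,\psi)=C\|f\|^2$ for some $C\in\Qb$. The component at $\infty$ identifies $C$, and the finite components give the theorem.
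\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:zhang} gives $u_0$ and $m_0$ with $m_0\|f\|_v^2=\Reg_v(u_0)$ for all primes $v\nmid N$ and for $v=\infty$. Let $C$ and $m_1$ be as in Theorem~\ref{thm:jl}. Then
\[
 m_0m_1\,\cP^B_v(\phi,\psi)=m_1C\cdot m_0\|f\|_v^2=\Reg_v(m_1C\,u_0)
\]
for all these $v$. Take $m=m_0m_1$ and $u=m_1C\,u_0$.
\end{proof}

\begin{thebibliography}{DHRV22}

\bibitem[Bor98]{bor}
R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bor99]{gkz}
R.~E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Buz97]{buzzard}
K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[DHRV22]{dhrv}
H.~Darmon, M.~Harris, V.~Rotger and A.~Venkatesh, \emph{The derived Hecke algebra for dihedral weight one forms}, Michigan Math. J. \textbf{72} (2022), 145--207.

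\bibitem[DT94]{dt}
F.~Diamond and R.~Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. \textbf{115} (1994), 435--462.

\bibitem[EZ85]{ez}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[FC90]{fc}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[HV19]{hv}
M.~Harris and A.~Venkatesh, \emph{Derived Hecke algebra for weight one forms}, Exp. Math. \textbf{28} (2019), 342--361.

\bibitem[HM20]{hm}
B.~Howard and K.~Madapusi Pera, \emph{Arithmetic of Borcherds products}, Ast\'erisque \textbf{421} (2020), 187--297.

\bibitem[Kat77]{katz}
N.~M. Katz, \emph{A result on modular forms in characteristic $p$}, in: Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977, 53--61.

\bibitem[Lec23]{lec}
E.~Lecouturier, \emph{On triple product $L$-functions and a conjecture of Harris--Venkatesh}, Int. Math. Res. Not. (2023), no.~22, 19476--19506.

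\bibitem[Ma19]{ma}
S.~Ma, \emph{Quasi-pullback of Borcherds products}, Bull. Lond. Math. Soc. \textbf{51} (2019), 1061--1078.

\bibitem[Pra06]{prasanna}
K.~Prasanna, \emph{Integrality of a ratio of Petersson norms and level-lowering congruences}, Ann. of Math. \textbf{163} (2006), 901--967.

\bibitem[Shi72]{shimizu}
H.~Shimizu, \emph{Theta series and automorphic forms on $\mathrm{GL}_2$}, J. Math. Soc. Japan \textbf{24} (1972), 638--683.

\bibitem[Shi75]{shintani}
T.~Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\bibitem[Zha23a]{zhang1}
R.~Zhang, \emph{The Harris--Venkatesh conjecture for derived Hecke operators I: imaginary dihedral forms}, arXiv:2301.00570.

\bibitem[Zha23b]{zhang2}
R.~Zhang, \emph{The Harris--Venkatesh conjecture for derived Hecke operators II: a unified Stark conjecture}, arXiv:2305.08956.

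\end{thebibliography}

\end{document}
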